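\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newcommand{\CS}{\mathcal S}
\newcommand{\CB}{\mathcal B}
\newcommand{\CN}{\mathcal N}
\newcommand{\CX}{\mathcal X}
\newcommand{\IE}{\mathbb E}
\newcommand{\IP}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\G}{\mathsf G}
\newcommand{\eps}{\varepsilon}
\newcommand{\drm}{\mathrm d}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rea}{Re}

\begin{document}
\title{\bfseries Exact small time asymptotics for the Anderson heat kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
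\maketitle

\begin{abstract}
Let $H=-\Delta+\xi$ be the Anderson operator with white noise potential on a closed Riemannian surface. We prove that the quotient of its heat kernel by the Riemannian heat kernel tends to $1$ uniformly over all pairs of points, cut locus included. Almost surely, the largest deviation from $1$ is equivalent to $\sqrt{(2\G/\pi)\,t\log(1/t)}$, where $\G$ is Catalan's constant. We identify the first correction with an optimal remainder, and find the exact order of $e^{-tH}-e^{t\Delta}$ between Besov spaces. This gives the optimal form of the comparison theorem of Bailleul, Dang and Mouzard.

On the spectral side, we obtain an almost sure expansion of the heat trace through its constant term, and the Weyl law with the optimal remainder.
\end{abstract}

\section{Introduction}

Let $\CS$ be a closed connected Riemannian surface, with distance $d$, volume $\mu$ and Laplace--Beltrami operator $\Delta\le0$. Let $\xi$ be a Gaussian white noise on $\CS$. It is too rough for $-\Delta+\xi$ to be defined by classical means, and the Anderson operator is the limit
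\begin{equation}\label{defH}
H=\lim_{\eps\to0}H_\eps,\qquad H_\eps=-\Delta+\xi_\eps+c_\eps,\qquad \xi_\eps=e^{\eps\Delta}\xi,\qquad c_\eps=\frac{\log(1/\eps)}{4\pi},
\end{equation}
in probability and in the norm resolvent sense.\footnote{The counterterm is printed with the opposite sign in \cite{BDM}. Appendix \ref{App} shows that the sign in \eqref{defH} is the one that gives convergence.} It was first constructed on the torus by Allez and Chouk \cite{AC}, then in other flat settings in \cite{GUZ,Lab}, and on surfaces by Mouzard \cite{Mou} and by Bailleul, Dang and Mouzard \cite{BDM}. We write $p_t$ for the kernel of $e^{-tH}$ and $q_t$ for the kernel of $P_t=e^{t\Delta}$.

The main theorem of \cite[Section 4.2]{BDM} compares the two semigroups. It bounds $e^{-tH}-P_t$, from regularity $\beta$ to regularity $\alpha$, by $t^{-\frac{\alpha-\beta}2+\rho}$ for every $\rho<\frac12$. For the kernels, \cite{BDM} obtains
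\[
|p_t-q_t|\lesssim t^{-\frac12-\delta}\quad(\delta>0),\qquad m^{-1}q_{t/c}\le p_t\le m\,q_{ct},
\]
with random constants $m,c$. The first bound is smaller than $q_t(x,y)$ only when $d(x,y)^2\lesssim t\log(1/t)$. For fixed $x\ne y$, the second one determines $p_t(x,y)$ only up to a factor $e^{C/t}$. Our main result, Theorem \ref{ThmKernel}, controls the quotient of the kernels everywhere, with the exact rate and the exact constant. Here is a short form of it.

\begin{theorem*}
Let $\G=\sum_{k\ge0}(-1)^k(2k+1)^{-2}$ be Catalan's constant. Almost surely,
\[
\lim_{t\to0}\ \frac1{\sqrt{t\log(1/t)}}\ \sup_{x,y\in\CS}\Big|\frac{p_t(x,y)}{q_t(x,y)}-1\Big|=\sqrt{\frac{2\G}\pi}.
\]
\end{theorem*}

The limit depends neither on the surface nor on the sample of the noise. It comes from the fact that $1-p_t/q_t$ equals, up to $O(t\log(1/t))$, the mean of the integral of $\xi$ along a Brownian bridge. This Gaussian variable has variance about $\G t/\pi$ on the diagonal, and the surface carries about $1/t$ almost independent copies of it.

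For the semigroups we obtain matching upper and lower bounds. Theorem \ref{ThmBesov} covers all integrability exponents. In H\"older spaces, with the convention $C^0=L^\infty$, it reads as follows.

\begin{theorem*}
Almost surely, for all $\alpha\in[0,1)$ and $\beta>-1$, as $t\to0$,
\[
\big\|e^{-tH}-e^{t\Delta}\big\|_{C^\beta\to C^\alpha}\asymp t^{\frac{1-\alpha+\min(\beta,0)}2}\sqrt{\log(1/t)}.
\]
\end{theorem*}

Thus for $\beta\le0$ the gain $t^\rho$ of \cite{BDM} becomes $\sqrt{t\log(1/t)}$, and the endpoint $\rho=\frac12$ is false. For $\beta>0$ the exponent stated in \cite{BDM} has to be corrected: $\beta$ must be replaced by $0$, as the constant initial condition shows. The conditions $\alpha<1$ and $\beta>-1$ are necessary.

We then turn to the eigenvalues $\lambda_0\le\lambda_1\le\cdots$ of $H$. The first order Weyl law is due to Mouzard \cite{Mou} and was extended by Matsuda and van Zuijlen \cite{MvZ}. On closed surfaces, \cite{BDM} gives $\Tr e^{-tH}=\mu(\CS)/(4\pi t)+O(t^{-1/2-\delta})$. On planar domains, Gaudreau Lamarre and Pan \cite{GLP} found a logarithmic term in the expected trace, with an error $o(\log(1/t))$ and a bounded variance; see \cite{GLP2} for the total mass. Theorems \ref{ThmTrace} and \ref{ThmWeyl} state that, almost surely,
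\begin{gather*}
\Tr e^{-tH}=\frac{\mu(\CS)}{4\pi t}+\frac{\mu(\CS)}{16\pi^2}\log\frac t2+\frac{\chi(\CS)}6-\frac{\langle\xi,1\rangle}{4\pi}+O\big(t^{1/2}\log^{3/2}(1/t)\big),\\
\#\{n:\lambda_n\le a\}=\frac{\mu(\CS)}{4\pi}\,a+O(\sqrt a),
\end{gather*}
where $\chi$ is the Euler characteristic. The last remainder is optimal on the round sphere. For critically singular potentials that are functions, this remainder is due to Huang and Sogge \cite{HS}.

The proof has two steps. We first replace $H$ by $H_\eps$, with $\eps$ a large power of $t$, at the price of a negligible \emph{relative} error on the kernel. For this we use the exponential transform of Hairer and Labb\'e \cite{HL}, and the Phragm\'en--Lindel\"of method of Coulhon and Sikora \cite{CS} applied to a difference of semigroups. At this scale the counterterm is only $O(\log(1/t))$. We can then expand the Feynman--Kac formula for a fixed sample of the noise, by means of a John--Nirenberg inequality.

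Bridges were used to characterize sharp Gaussian bounds for function potentials on $\mathbb R^n$ by Bogdan, Dziuba\'nski and Szczypkowski \cite{BDS}. Moment computations through self-intersections, like those below, appear in \cite{GX,GLP}. Chen, Neel and Ouyang \cite{CNO} estimate bridge densities on the cut locus, for a noise that is white in time. Here the cut locus is handled by Hamilton's Hessian bound \cite{Ham}.

Section \ref{SecTools} collects the tools. Section \ref{SecApprox} compares $H$ with $H_\eps$. The main results are stated and proved in Section \ref{SecHeat}, and Appendix \ref{App} contains the renormalization estimate. From \cite{BDM} we use only the convergence \eqref{defH}.

\section{Analytic and probabilistic tools}\label{SecTools}

Constants $C,c>0$ are deterministic. They depend on $\CS$ and on the exponents at hand. We write $C_\xi$ for an almost surely finite random constant. The eigenvalues of $-\Delta$ are $\nu_0\le\nu_1\le\cdots$, with real orthonormal eigenfunctions $e_j$. Thus $\xi=\sum\gamma_je_j$ with independent standard Gaussian variables $\gamma_j$, and almost surely $\xi\in C^{-1-\delta}$ for all $\delta>0$.

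\medskip
\noindent$\rhd$ \emph{The Riemannian heat kernel.} For $0<t\le1$ and $d=d(x,y)$, the kernel $q_t=q_t(x,y)$ satisfies
\begin{gather}
ct^{-1}e^{-d^2/4t}\le q_t\le C\min\big(t^{-3/2}e^{-d^2/4t},\ t^{-1}e^{-d^2/5t}\big),\label{q1}\\
q_t=(4\pi t)^{-1}e^{-d^2/4t}\big(1+O(t+d^2)\big)\quad\text{if $d$ is at most half the injectivity radius},\label{q2}\\
|\nabla_x\log q_t|\le C/t,\qquad|\partial_t\log q_t|\le C/t^2,\label{q3}\\
\nabla_x^2\log q_t\ge-C/t.\label{q4}
\end{gather}
For \eqref{q1} see \cite[Theorem 5.3.4]{Hsu} and \cite{LY}. For \eqref{q2} see \cite[Chapter 2]{BGV}, and for \eqref{q3} see \cite[Section 5.5]{Hsu}. Hamilton's matrix Harnack estimate \cite{Ham}, valid on every closed manifold, gives $\nabla_x^2\log q_t\ge-\frac1{2t}-C\big(1+\log\frac C{tq_t}\big)$. Together with \eqref{q1} it yields \eqref{q4}; see also \cite[Theorem 1.4]{LZ}.

We also use the following standard consequences of the parametrix construction. The function $q_t(x,x)-\frac1{4\pi t}$ is smooth on $[0,1]\times\CS$, and $\Tr P_t=\frac{\mu(\CS)}{4\pi t}+\frac{\chi(\CS)}6+O(t)$. For $j=0,1$ and all $t>0$,
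\begin{equation}\label{q5}
|\partial_t^j\nabla_x\nabla_yq_t|\le C(t+d^2)^{-2-j}.
\end{equation}

For $p\in[1,\infty]$, set $\CB^\alpha_p=B^\alpha_{p,p}(\CS)$ if $\alpha\neq0$, and $\CB^0_p=L^p$. Write $C^\alpha=\CB_\infty^\alpha$. For $0\le\alpha<2$ and $t\le1$,
\begin{equation}\label{besov}
\begin{gathered}
\|P_t\|_{L^p\to\CB_p^\alpha}+\|P_t\|_{\CB_p^{-\alpha}\to L^p}\le Ct^{-\alpha/2},\\
\|1-P_t\|_{\CB_p^\alpha\to L^p}+\|1-P_t\|_{L^p\to\CB_p^{-\alpha}}\le Ct^{\alpha/2}.
\end{gathered}
\end{equation}

\medskip
\noindent$\rhd$ \emph{Gaussian bounds.} The letter $T$ always denotes a number $2^{-n}$, and $L=\log(1/T)$. A property holds \emph{eventually} if, almost surely, it holds for all small enough $T$.

If a function $N$ of the noise is $\sigma$-Lipschitz for the $L^2$ norm, then $\IP(|N-\IE N|>\sigma u)\le2e^{-u^2/2}$. Suppose that for each $T$ we are given at most $T^{-M}$ such variables, each with its own $\sigma$. By the Borel--Cantelli lemma, eventually all of them satisfy
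\begin{equation}\label{union}
|N-\IE N|\le C_M\,\sigma\sqrt L.
\end{equation}
For variables in the second Wiener chaos, their exponential tails \cite[Theorem 6.7]{Jan} give in the same way $|N|\le C_M\,\IE[N^2]^{1/2}L$.

\medskip
\noindent$\rhd$ \emph{Brownian bridges.} For $\theta=(t,x,y)\in(0,1]\times\CS^2$, let $\bP_\theta$ be the law of the bridge $(b_s)_{s\le t}$ from $x$ to $y$ of the diffusion generated by $\Delta$. Its expectation $\bE_\theta$ never acts on the noise. The density of $b_s$ and the mean occupation density are
\[
\rho_{\theta,s}(z)=\frac{q_s(x,z)\,q_{t-s}(z,y)}{q_t(x,y)},\qquad\ell_\theta=\int_0^t\rho_{\theta,s}\,\drm s.
\]
We put $|\theta-\theta'|=|t-t'|+d(x,x')+d(y,y')$.

\begin{lemma}\label{LemDensity}
Let $\rho=\rho_{\theta,s}$ and $\sigma=\min(s,t-s)$. For every $h\in C^{-3/2}$,
\[
\|\rho\|_\infty\le C\sigma^{-1},\qquad\|\rho\|_2\le C\sigma^{-1/2},\qquad|\langle h,\rho\rangle|\le C\sigma^{-3/4}\|h\|_{C^{-3/2}}.
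\]
\end{lemma}

\begin{proof}
By \eqref{q4}, $\nabla^2\log\rho\ge-C/\sigma$. The gradient vanishes at a maximum point $z_0$, so $\rho(z)\ge\rho(z_0)e^{-Cd(z,z_0)^2/\sigma}$. Since $\int\rho=1$, the first two bounds follow.

Next, $\Delta\rho\ge\rho\,\Delta\log\rho\ge-C\rho/\sigma$ and $\int\Delta\rho=0$. Hence $\|\Delta\rho\|_1\le C/\sigma$. The third bound follows from \eqref{besov} and the identity
$\langle h,\rho\rangle=\langle P_\sigma h,\rho\rangle-\int_0^\sigma\langle P_uh,\Delta\rho\rangle\,\drm u$.
\end{proof}

Consequently $\|\ell_\theta\|_2\le C\sqrt t$, and the integral
\begin{equation}\label{defZ}
Z_\theta=Z_t(x,y):=\int_0^t\langle\xi,\rho_{\theta,s}\rangle\,\drm s
\end{equation}
converges absolutely for all $\theta$ at once. It is a version of the Gaussian variable $\langle\xi,\ell_\theta\rangle$, whose variance is $\|\ell_\theta\|_2^2$.

In the next two lemmas $V$ is a continuous function, $I_s=\int_0^sV(b_u)\,\drm u$, and $I=I_t$.

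\begin{lemma}\label{LemCont}
For $k=1,2$, one has $\big|\bE_\theta[I^k]-\bE_{\theta'}[I^k]\big|\le C\|V\|_\infty^k|\theta-\theta'|^{1/2}$.
\end{lemma}

\begin{proof}
Assume $t\le t'$ and set $\delta=|\theta-\theta'|$. We have
\[
\bE_\theta[I^k]=k!\,t^k\int_{0<a_1<\dots<a_k<1}\bE_\theta\big[V(b_{a_1t})\cdots V(b_{a_kt})\big]\,\drm a.
\]
Let $g$ be the smallest gap in the sequence $0,a_1,\dots,a_k,1$. The density of $(b_{a_it})_i$ is a product of $k+1$ heat kernels divided by $q_t(x,y)$. By \eqref{q3}, its logarithmic derivative in $\theta$ is at most $C/(gt^2)$. So the laws corresponding to $\theta$ and $\theta'$ differ in total variation by at most
\[
C\min\big(1,\delta/(gt^2)\big)\le C\delta^{1/2}g^{-1/2}t^{-1}.
\]
The function $g^{-1/2}$ is integrable, the factor $t^k$ absorbs $t^{-1}$, and $t'^k-t^k\le2\delta$.
\end{proof}

The following is the classical John--Nirenberg argument for processes; see for instance \cite{Le}.

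\begin{lemma}\label{LemJN}
Suppose that $\bE_\theta[I^2]\le\eta^2$ for all $\theta\in(0,T]\times\CS^2$. Then $\bP_\theta(|I|>4j\eta)\le2^{-j}$ for these $\theta$ and all integers $j\ge0$.
\end{lemma}

\begin{proof}
After a stopping time $\tau<t$, the process is a bridge with parameter $(t-\tau,b_\tau,y)$. Hence $\bE_\theta[|I_t-I_\tau|\mid\mathcal F_\tau]\le\eta$. It follows that $\bE_\theta[|I_{\tau'}-I_\tau|\mid\mathcal F_\tau]\le2\eta$ for stopping times $\tau\le\tau'\le t$.

Let $\tau_0=0$, and let $\tau_{j+1}$ be the first time after $\tau_j$ at which $|I_s-I_{\tau_j}|=4\eta$, or $t$ if there is none. Markov's inequality gives $\bP_\theta(\tau_{j+1}<t)\le\frac12\bP_\theta(\tau_j<t)$. Finally, $|I|\le4j\eta$ on $\{\tau_j=t\}$.
\end{proof}

\section{Approximation of the Anderson operator}\label{SecApprox}

In this section $\eps$ ranges over the numbers $2^{-j}$, and $H_0=H$. Set $\kappa=1/100$ and
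\[
Y_\eps=(1-\Delta)^{-1}\xi_\eps,\qquad Y_0=(1-\Delta)^{-1}\xi,\qquad U_\eps=Y_\eps-|\nabla Y_\eps|^2+c_\eps.
\]
We prove in Appendix \ref{App} that almost surely there is $U_0\in C^{-1/8}$ such that
\begin{equation}\label{renorm}
\|\xi_\eps-\xi\|_{C^{-3/2}}+\|Y_\eps-Y_0\|_{C^{7/8}}+\|U_\eps-U_0\|_{C^{-1/8}}\le C_\xi\eps^\kappa.
\end{equation}
Our first statement is a quantitative form of \eqref{defH}.

\begin{proposition}\label{PropRes}
Almost surely there is $m$ such that $H_\eps+m\ge1$ for all $\eps$, including $\eps=0$. The resolvents $R_\eps=(H_\eps+m)^{-1}$ satisfy
\[
\|R_\eps\|_{L^2\to C^{1/2}}\le C_\xi,\qquad\|R_\eps-R_0\|_{L^2\to C^{1/2}}\le C_\xi\eps^\kappa.
\]
\end{proposition}

\begin{proof}
As in \cite{HL}, conjugation gives $e^{Y_\eps}H_\eps e^{-Y_\eps}=-\Delta+\mathcal L_\eps$, where $\mathcal L_\eps f=2\nabla Y_\eps\cdot\nabla f+U_\eps f$. Multiplication is continuous from $C^{-1/8}\times W^{1/2,2}$ to $W^{-1/4,2}$. By \eqref{renorm}, the operators $\mathcal L_\eps:W^{3/2,2}\to W^{-1/4,2}$ therefore converge in norm at the rate $\eps^\kappa$.

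For $m\ge1$, the operator $(m-\Delta)^{-1}$ maps $W^{-1/4,2}$ to $W^{3/2,2}$ with norm at most $Cm^{-1/8}$. So there is a random $m_0$ such that, for all $m\ge m_0$ and $\eps>0$,
\[
(H_\eps+m)^{-1}=e^{-Y_\eps}\big(1+(m-\Delta)^{-1}\mathcal L_\eps\big)^{-1}(m-\Delta)^{-1}e^{Y_\eps},
\]
the middle inverse having norm at most $2$ on $W^{3/2,2}$. In particular $H_\eps\ge-m_0$.

Take $m=m_0+1$. Since $W^{3/2,2}\subset C^{1/2}$, the right-hand side converges at the rate $\eps^\kappa$ as an operator from $L^2$ to $C^{1/2}$. By \eqref{defH}, the limit is $(H+m)^{-1}$.
\end{proof}

The next statement turns this absolute error into a relative one, losing only a power of $t$. Let $p^\eps_t$ be the kernel of $e^{-tH_\eps}$.

\begin{proposition}\label{PropRel}
Almost surely, for all $\eps$, all $t\in(0,1]$ and all $x,y\in\CS$,
\[
|p_t^\eps(x,y)-p_t(x,y)|\le C_\xi\,\eps^\kappa\,t^{-7}\,q_t(x,y).
\]
\end{proposition}

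\begin{proof}
For $\Rea z>0$, set $\Phi_z(u)=u^{-2}e^{-z/u}$ on $[0,1]$. Then
\begin{equation}\label{factor}
e^{-z(H_\eps+m)}=R_\eps\,\Phi_z(R_\eps)\,R_\eps.
\end{equation}
By Proposition \ref{PropRes}, this operator has a continuous kernel, holomorphic in $z$, also for $\eps=0$.

Take $z=1/w$ with $\Rea w\ge1$. Then $|z|\le1$ and $\Rea z\ge|w|^{-2}$, so that
\[
|\Phi_z|+|\Phi_z'|\le4\sup_{\lambda\ge1}\lambda^4e^{-\lambda\Rea z}\le C|w|^8.
\]
For compact self-adjoint operators one has $\|\Phi(R)-\Phi(R')\|_{\rm HS}\le\mathrm{Lip}(\Phi)\|R-R'\|_{\rm HS}$, as one sees by testing against the two eigenbases. Moreover $\|R-R'\|_{\rm HS}\le\mu(\CS)^{1/2}\|R-R'\|_{L^2\to L^\infty}$.

Fix $x,y$ and $0<\eps'<\eps$, and consider
\[
F(w)=w^{-8}e^{-m/w}\big(p^\eps_{1/w}(x,y)-p^{\eps'}_{1/w}(x,y)\big).
\]
Estimate the difference of the operators \eqref{factor} from $L^1$ to $L^\infty$, one factor at a time. This gives $|F|\le C_\xi\eps^\kappa$ on $\{\Rea w\ge1\}$, uniformly in $x,y,\eps'$.

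Let $\gamma=d(x,y)^2/4$. The potentials of $H_\eps$ and $H_{\eps'}$ are bounded. By the Feynman--Kac formula and \eqref{q1}, the function $\widetilde F(w)=F(w)e^{\gamma(w-1)}$ is therefore bounded on $[1,\infty)$, by a constant that may depend on $\eps,\eps'$. It is of exponential type, and $|\widetilde F|=|F|$ on the line $\Rea w=1$.

The Phragm\'en--Lindel\"of theorem in each of the two quadrants shows that $\widetilde F$ is bounded on the half-plane. It is then bounded by its supremum on the boundary line, so $|\widetilde F|\le C_\xi\eps^\kappa$. At $w=1/t$ we get
\[
|p^\eps_t(x,y)-p_t^{\eps'}(x,y)|\le C_\xi\eps^\kappa t^{-8}e^{-d(x,y)^2/4t}.
\]
Let $\eps'\to0$ and use the lower bound in \eqref{q1}.
\end{proof}

\section{The Anderson heat semigroup}\label{SecHeat}

We study times $t\in[T/2,T]$ with the choices
\[
\eps=T^{1000},\qquad I=\int_0^t\xi_\eps(b_s)\,\drm s.
\]
Thus $\eps^\kappa=T^{10}$ and $c_\eps=O(L)$. Call \emph{grid times} the multiples of $\eps^6$ in $(0,T]$; they include $T/2$ and $T$. Let $\CX_T$ be a maximal $\eps^6$-separated subset of $\CS$. Let $\CN_T$ be the set of triples $(t,x,y)$ with $t$ a grid time and $x,y\in\CX_T$. Its cardinality is at most a power of $1/T$.

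Eventually $\|\xi_\eps\|_\infty\le\eps^{-1}$. Lemmas \ref{LemDensity} and \ref{LemCont} and the bound \eqref{renorm} then show that eventually, for $k=1,2$ and all $\theta,\theta'\in(0,T]\times\CS^2$ with $|\theta-\theta'|\le3\eps^6$,
\begin{equation}\label{net}
\big|\bE_\theta[I^k]-\bE_{\theta'}[I^k]\big|\le C\eps,\qquad|Z_\theta-\bE_\theta[I]|\le T^9,\qquad|Z_\theta-Z_{\theta'}|\le T^8.
\end{equation}

\subsection{Small time behaviour of the kernel}

\begin{theorem}\label{ThmKernel}
There is a constant $C$ depending only on $\CS$ such that, almost surely, for all small enough $t$,
\begin{equation}\label{main1}
\sup_{x,y\in\CS}\Big|\frac{p_t(x,y)}{q_t(x,y)}-1+Z_t(x,y)\Big|\le Ct\log(1/t).
\end{equation}
Moreover, almost surely as $t\to0$,
\begin{equation}\label{main2}
\sup_{x,y\in\CS}\Big|\frac{p_t(x,y)}{q_t(x,y)}-1\Big|\sim\sqrt{\frac{2\G}\pi\,t\log(1/t)}.
\end{equation}
\end{theorem}

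The remainder in \eqref{main1} is optimal, by Proposition \ref{PropOpt} below. We begin with a second order expansion, which implies \eqref{main1}.

\begin{proposition}\label{PropExp}
Eventually, for all $\theta=(t,x,y)$ with $t\in[T/2,T]$, one has $\bE_\theta[I^2]\le CTL$ and
\[
\Big|\frac{p_t(x,y)}{q_t(x,y)}-\Big(1-Z_\theta+\frac12\bE_\theta[I^2]-tc_\eps\Big)\Big|\le C(TL)^{3/2}.
\]
\end{proposition}

\begin{proof}
Let $\theta\in(0,T]\times\CS^2$ and $N_\theta=\bE_\theta[I^2]^{1/2}$. This is a seminorm of the noise, and we bound its Lipschitz constant and its mean.

For $V\in L^2$, Lemma \ref{LemDensity} gives $\bE_\theta\int_0^t|V(b_s)|\,\drm s\le C\sqrt T\|V\|_2$, uniformly in $\theta$. By the Markov property,
\[
\bE_\theta\Big[\Big(\int_0^tV(b_s)\,\drm s\Big)^2\Big]\le CT\|V\|_2^2.
\]
Since $P_\eps$ is a contraction, $N_\theta$ is $C\sqrt T$-Lipschitz.

Let $u<v$. Given $b_u$, the density of $b_v$ is at most $C\big(\frac1{v-u}+\frac1{t-v}\big)$, again by Lemma \ref{LemDensity}. The function $q_{2\eps}(b_u,\cdot)$ has integral $1$ and is at most $C/\eps$. Hence
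\begin{align*}
\IE[N_\theta^2]&=2\iint_{0<u<v<t}\bE_\theta\big[q_{2\eps}(b_u,b_v)\big]\,\drm u\,\drm v\\
&\le C\iint_{0<u<v<t}\min\Big(\frac1\eps,\frac1{v-u}+\frac1{t-v}\Big)\drm u\,\drm v\le CTL.
\end{align*}
By \eqref{union}, eventually $N_\theta^2\le CTL$ on $\CN_T$. By \eqref{net}, the same holds on all of $(0,T]\times\CS^2$.

Lemma \ref{LemJN} now applies with $\eta=C\sqrt{TL}$. For small $T$ it gives $\bE_\theta[|I|^3e^{|I|}]\le C(TL)^{3/2}$. The Feynman--Kac formula and Taylor's formula yield
\[
\frac{p_t^\eps(x,y)}{q_t(x,y)}=e^{-tc_\eps}\,\bE_\theta[e^{-I}]=1-\bE_\theta[I]+\frac12\bE_\theta[I^2]-tc_\eps+O\big((TL)^{3/2}\big).
\]
For $t\ge T/2$, Proposition \ref{PropRel} replaces $p^\eps_t$ by $p_t$ with an error $C_\xi T^3$. Finally \eqref{net} replaces $\bE_\theta[I]$ by $Z_\theta$.
\end{proof}

It remains to find the maximum of the Gaussian field $Z$. Set $r=\sqrt T\,L$ and $v_*=\G/\pi$.

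\begin{lemma}\label{LemVar}
The following estimates hold as $T\to0$, uniformly over the parameters concerned, with $t,t'\in[T/2,T]$.
\begin{enumerate}
\item[(a)] If $d(x,y)>r$, then $\|\ell_\theta\|_2^2=o(T)$.
\item[(b)] If $d(x,y)\le r$, then $\|\ell_\theta\|_2^2\le(v_*+o(1))t$, with equality if $x=y$. Moreover $\|\ell_\theta\mathbf 1_{B(x,4r)^c}\|_2^2=o(T)$.
\item[(c)] If $d(x,y)\le r$, $d(x',y')\le r$ and
\begin{equation}\label{close}
\frac{|t-t'|}T+\frac{d(x,x')+d(y,y')}{\sqrt T}\le\frac1L,
\end{equation}
then $\|\ell_\theta-\ell_{\theta'}\|_2^2=o(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\ell_\theta=t\int_0^1\rho_{\theta,at}\,\drm a$, and $\sqrt t\,\|\rho_{\theta,at}\|_2\le C(a(1-a))^{-1/2}$. By dominated convergence along any sequence of parameters, it suffices to estimate the densities for fixed $a\in(0,1)$.

Put $D=d(x,y)$ and $u=d(x,z)$. Since $d(z,y)\ge|D-u|$,
\[
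\frac{u^2}a+\frac{d(z,y)^2}{1-a}-D^2\ge\frac{(u-aD)^2}{a(1-a)}\ge4(u-aD)^2.
\]
This inequality is also used in \cite{CNO}. With \eqref{q1} it gives
\begin{equation}\label{loc}
\rho_{\theta,at}(z)\le C_aT^{-2}\exp\big(-(d(x,z)-aD)^2/t\big).
\end{equation}
If $D>r$ and $a\ne a'$, we deduce that
\[
\langle\rho_{\theta,at},\rho_{\theta,a't}\rangle\le C_{a,a'}T^{-4}e^{-(a-a')^2L^2/2}\longrightarrow0.
\]
This proves (a).

Now let $D\le r$, and let $o$ be any point with $x,y\in B(o,2r)$. Outside $B(o,4r)$, the bound \eqref{loc} is at most $C_aT^{-2}e^{-L^2}$. Inside this ball we use normal coordinates at $o$. There $d(z,z')^2=|z-z'|^2+O(r^4)$, the volume density is $1+O(r^2)$, and $r^4/T\to0$. So \eqref{q2} gives, uniformly on the ball,
\[
\rho_{\theta,at}(z)=(1+o(1))\,g_{a(1-a)t}\big(z-(1-a)x-ay\big),\qquad g_s(z)=\frac{e^{-|z|^2/4s}}{4\pi s}.
\]
Hence the part of $\ell_\theta$ outside the ball has norm $o(\sqrt T)$. The part inside, read in the chart, is within $o(\sqrt T)$ in $L^2(\mathbb R^2)$ of
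\[
\ell_\theta^\flat=t\int_0^1g_{a(1-a)t}\big(\cdot-(1-a)x-ay\big)\,\drm a.
\]
For (c), take $o=x$ for both $\theta$ and $\theta'$. Scaling and the $L^2$ continuity of translations and dilations give $\|\ell^\flat_\theta-\ell_{\theta'}^\flat\|_2=o(\sqrt T)$.

For (b), we compute
\[
\|\ell_\theta^\flat\|_2^2=t^2\iint_{[0,1]^2}g_{(a(1-a)+a'(1-a'))t}\big((a-a')(x-y)\big)\,\drm a\,\drm a'\le\frac t{4\pi}\iint_{[0,1]^2}\frac{\drm a\,\drm a'}{a(1-a)+a'(1-a')},
\]
with equality if $x=y$. In polar coordinates around $(\frac12,\frac12)$, the last integral equals
\[
-4\int_0^{\pi/4}\log\frac{\cos2\omega}{2\cos^2\omega}\,\drm\omega=4\G.
\]
Here we used $\int_0^{\pi/4}\log\cos2\omega\,\drm\omega=-\frac\pi4\log2$ and $\int_0^{\pi/4}\log\cos\omega\,\drm\omega=\frac\G2-\frac\pi4\log2$.
\end{proof}

All our logarithmic lower bounds come from the next lemma.

\begin{lemma}\label{LemLow}
Let $v>0$ and $\delta\in(0,1)$. Let $\phi_{t,x}\in L^2$ be deterministic functions such that, uniformly in $x$ and $t\in[T/2,T]$,
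\[
\|\phi_{t,x}\|_2^2\ge(v-o(1))t,\qquad\|\phi_{t,x}\mathbf 1_{B(x,4r)^c}\|_2^2=o(T).
\]
Then eventually $\max_{x\in\CX_T}\langle\xi,\phi_{t,x}\rangle\ge(1-\delta)\sqrt{2vtL}$ for all grid times $t\ge T/2$.
\end{lemma}

\begin{proof}
By \eqref{union}, the parts outside the balls contribute $o(\sqrt{TL})$. Choose at least $c/(TL^2)$ points $x_i\in\CX_T$ at mutual distances larger than $8r$. For fixed $t$, the variables $\langle\xi,\phi_{t,x_i}\mathbf 1_{B(x_i,4r)}\rangle$ are independent. Each exceeds $(1-\frac\delta2)\sqrt{2vtL}$ with probability at least $T^{(1-\delta/2)^2+o(1)}$. For small $T$, the probability that none does is therefore at most $\exp(-T^{-\delta/2})$. This is summable over the grid times and over $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmKernel}]
The bound \eqref{main1} follows from Proposition \ref{PropExp}. By \eqref{main1} and \eqref{net}, it suffices for \eqref{main2} to show that $\max_{x,y\in\CX_T}|Z_t(x,y)|\sim\sqrt{2v_*tL}$, uniformly over the grid times $t\ge T/2$.

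The lower bound is Lemma \ref{LemLow} with $\phi_{t,x}=\ell_{(t,x,x)}$, whose hypotheses are given by Lemma \ref{LemVar}(b).

For the upper bound, \eqref{union} and Lemma \ref{LemVar}(a) show that the triples with $d(x,y)>r$ contribute $o(\sqrt{TL})$. Among the other triples of $\CN_T$ with $t\ge T/2$, choose a maximal set $\CN_T'$ in which no two distinct elements satisfy \eqref{close}. Its cardinality is at most
\[
C\cdot L\cdot\frac{L^2}T\cdot L^4,
\]
the three factors counting the choices of $t$, $x$ and $y$. By \eqref{union} and Lemma \ref{LemVar}(c), replacing a triple by a neighbour in $\CN'_T$ changes $Z$ by $o(\sqrt{TL})$. Finally, Lemma \ref{LemVar}(b) gives for every $\delta>0$
\[
\sum_{\theta\in\CN_T'}\IP\big(|Z_\theta|>(1+\delta)\sqrt{2v_*tL}\big)\le CL^7\,T^{(1+\delta)^2-1-o(1)}.
\]
This is summable over $T$, and the Borel--Cantelli lemma concludes.
\end{proof}

Since $\frac12q_t\le p_t\le2q_t$ for small $t$, the semigroup property gives Gaussian bounds with no change of time.

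\begin{corollary}\label{CorGauss}
Almost surely, $\frac12e^{-C_\xi t}q_t\le p_t\le2e^{C_\xi t}q_t$ on $\CS^2$ for all $t>0$.
\end{corollary}

\subsection{Consequences for the semigroup}

Set $A_t=e^{-tH}-P_t$.

\begin{theorem}\label{ThmBesov}
Almost surely, for all $p\in[1,\infty]$, $\alpha\in[0,1)$ and $\beta>-1$, as $t\to0$,
\[
\|A_t\|_{\CB_p^\beta\to\CB_p^\alpha}\asymp
\begin{cases}
t^{\frac{1-\alpha+\beta}2}\sqrt{\log(1/t)}&\text{if }\beta\le0,\\
t^{\frac{1-\alpha}2}\sqrt{\log(1/t)}&\text{if }\beta>0\text{ and }p=\infty,\\
t^{\frac{1-\alpha}2}&\text{if }\beta>0\text{ and }p<\infty.
\end{cases}
\]
For $\beta>0$, the norm $\|A_t1\|_{\CB_p^\alpha}$ already has this order.
\end{theorem}

\begin{proof}
All estimates are understood to hold eventually, for $t\in[T/2,T]$. Let $K_t=\int_0^tP_s\,\xi\,P_{t-s}\,\drm s$ be the operator with kernel $q_tZ_t$, and let $X_t=K_t1=\int_0^tP_s\xi\,\drm s$. Theorem \ref{ThmKernel} gives, for every $p$,
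\begin{equation}\label{Lp}
\|A_t\|_{L^p\to L^p}\le C\sqrt{tL},\qquad\|A_t+K_t\|_{L^p\to L^p}\le CtL.
\end{equation}
Write $A_tg(x)=g(x)A_t1(x)+\int(p_t-q_t)(x,y)(g(y)-g(x))\,\mu(\drm y)$. The same theorem then gives
\begin{equation}\label{freeze}
\|A_tg+gX_t\|_\infty\le Ct^{3/4}\sqrt L\,\|g\|_{C^{1/2}}.
\end{equation}

\emph{Step 1: upper bound for $\beta\le0$ or $p=\infty$.} We iterate the identity $A_{2s}=P_sA_s+A_se^{-sH}$ and its transpose. With $t_k=2^{-k}t$, this gives
\begin{equation}\label{series}
A_t=\sum_{k\ge1}P_{t_k}A_{t_k}e^{-(t-2t_k)H}=\sum_{k\ge1}e^{-(t-2t_k)H}A_{t_k}P_{t_k}.
\end{equation}
Let $\alpha\in[0,1)$ and $\beta\in(-1,0]$. Summing with \eqref{besov} and \eqref{Lp}, we get
\[
\|A_t\|_{L^p\to\CB_p^\alpha}\le Ct^{\frac{1-\alpha}2}\sqrt L,\qquad\|A_t\|_{\CB_p^\beta\to L^p}\le Ct^{\frac{1+\beta}2}\sqrt L.
\]
The second series defines the action of $A_t$ on $\CB_p^\beta$. The identity
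\begin{equation}\label{square}
A_{2t}=P_tA_t+A_tP_t+A_t^2
\end{equation}
now gives the bound from $\CB_p^\beta$ to $\CB_p^\alpha$. The case $\beta>0$, $p=\infty$ follows from the case $\beta=0$.

\emph{Step 2: upper bound for $\beta>0$ and $p<\infty$.} We may assume $\beta<1$. By Step 1, $e^{-sH}$ is bounded on $\CB_p^\beta$ uniformly for small $s$. By the first series in \eqref{series}, it therefore suffices to treat $\alpha=0$.

Let $\|f\|_{\CB_p^\beta}=1$, $u=T^{1/8}$ and $g=P_uf$. Then $\|f-g\|_p\le Cu^{\beta/2}$ and $\|g\|_{C^{1/2}}\le Cu^{-3/2}$. So \eqref{Lp} and \eqref{freeze} give $\|A_tf+gX_t\|_p\le C\sqrt t$. Fix an integer $k\ge\max(p,2)$. By Jensen's inequality,
\[
\|gX_t\|_p\le\|f\|_p\,\sup_xN_{t,x},\qquad N_{t,x}=\big(P_u(|X_t|^k)(x)\big)^{1/k}.
\]
The variance of $X_t(z)$ is $\int_0^t\int_0^tq_{s+s'}(z,z)\,\drm s\,\drm s'\le Ct$, so $\IE N_{t,x}\le C\sqrt t$. As a seminorm of the noise, $N_{t,x}$ has Lipschitz constant at most
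\[
Cu^{-1/k}\int_0^t\|P_s\|_{L^2\to L^k}\,\drm s\le CT^{\frac12+\frac7{8k}}.
\]
By \eqref{union}, $N_{t,x}\le C\sqrt t$ for grid times $t$ and $x\in\CX_T$. This extends to all $t$ and $x$, because $\|\partial_tX_t\|_\infty\le C_\xi T^{-3/4}$, and because $q_u(x,\cdot)\le Cq_u(x',\cdot)$ for $d(x,x')\le u$ by \eqref{q3}.

\emph{Step 3: lower bounds.} Let $J_t=P_t-P_{2t}$ and $f_{t,x}=(1-P_t)q_t(x,\cdot)$. We have
\begin{align*}
t\langle K_tf_{t,x},f_{t,x}\rangle&=\langle\xi,\phi_{t,x}\rangle,&\phi_{t,x}&=t\int_0^t(P_sf_{t,x})(P_{t-s}f_{t,x})\,\drm s,\\
J_tX_t(x)&=\langle\xi,\psi_{t,x}\rangle,&\psi_{t,x}&=\int_0^tP_sf_{t,x}\,\drm s.
\end{align*}
For $0\le s\le t$, the function $P_sf_{t,x}=q_{t+s}(x,\cdot)-q_{2t+s}(x,\cdot)$ is at least $c/t$ on $B(x,c\sqrt t)$, by \eqref{q2}. Its modulus is at most $Ct^{-1}e^{-d(x,\cdot)^2/15t}$. Hence both $\phi$ and $\psi$ satisfy the hypotheses of Lemma \ref{LemLow} for some $v>0$. In addition, $\|J_tX_t\|_1$ has mean at least $c\sqrt t$ and is $Ct$-Lipschitz, so \eqref{union} applies to it. We obtain
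\begin{equation}\label{lower}
\sup_x\,t\,|\langle K_tf_{t,x},f_{t,x}\rangle|\ge c\sqrt{tL},\qquad\|J_tX_t\|_\infty\ge c\sqrt{tL},\qquad\|J_tX_t\|_1\ge c\sqrt t
\end{equation}
for grid times. These bounds extend to all $t\in[T/2,T]$, since $\partial_t\phi_{t,x}$ and $\partial_t\psi_{t,x}$ have $C^2$ norm at most $CT^{-2}$.

As $t\|f_{t,x}\|_2^2\le C$, the second bound in \eqref{Lp} lets us replace $K_t$ by $A_t$ in \eqref{lower}. If $\beta\le0$ and $p'$ is the exponent conjugate to $p$, then \eqref{besov} gives
\[
t\,|\langle A_tf_{t,x},f_{t,x}\rangle|\le Ct^{\frac{\alpha-\beta}2}\|A_t\|_{\CB_p^\beta\to\CB_p^\alpha}\;t\,\|q_t(x,\cdot)\|_p\|q_t(x,\cdot)\|_{p'}\le Ct^{\frac{\alpha-\beta}2}\|A_t\|_{\CB_p^\beta\to\CB_p^\alpha}.
\]
This is the lower bound for $\beta\le0$. For $\beta>0$, combine \eqref{lower} with
$\|J_tX_t\|_p\le Ct^{\alpha/2}\|A_t1\|_{\CB_p^\alpha}+CtL$.
\end{proof}

\begin{proposition}\label{PropOpt}
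Almost surely, the left-hand side of \eqref{main1} is not $o(t\log(1/t))$. Moreover, for all $t>0$ and $p\in[1,\infty]$, one has $A_t1\notin\CB_p^1$, and $A_t$ is not bounded from $\CB_p^{-1}$ to $L^p$.
\end{proposition}

\begin{proof}
The left-hand side of \eqref{main1} dominates the $L^2$ operator norm of $\mathcal E_t=A_t+K_t$. Since $K_{2t}=P_tK_t+K_tP_t$, the identity \eqref{square} gives
\[
\mathcal E_{2t}-P_t\mathcal E_t-\mathcal E_tP_t=A_t^2.
\]
As $A_t$ is self-adjoint, $\|A_t^2\|=\|A_t\|^2\ge ct\log(1/t)$ by Theorem \ref{ThmBesov}. This proves the first claim.

Let $g=e^{-tH}1=1+A_t1$. Both $g$ and $Hg$ lie in $C^{1/2}$ by Proposition \ref{PropRes}, and $\min g>0$ by Corollary \ref{CorGauss}. By \eqref{freeze}, uniformly on $\CS$ as $s\to0$,
\[
(1-P_s)g=(1-e^{-sH})g+A_sg=-gX_s+o(\sqrt s).
\]
We have $\|X_s\|_p\ge\frac12\|J_sX_s\|_p$. So \eqref{lower} shows that $s^{-1/2}\|(1-P_s)g\|_p$ stays away from $0$, and is unbounded if $p=\infty$. This function is not in $L^p((0,1),\drm s/s)$, which means that $g\notin\CB_p^1$.

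Finally, if $A_t$ were bounded from $\CB_p^{-1}$ to $L^p$, then symmetry and duality would give $A_t1\in\CB^1_{p'}$.
\end{proof}

\subsection{Consequences for the eigenvalues}

\begin{theorem}\label{ThmTrace}
Almost surely, as $t\to0$,
\[
\Tr e^{-tH}=\frac{\mu(\CS)}{4\pi t}+\frac{\mu(\CS)}{16\pi^2}\log\frac t2+\frac{\chi(\CS)}6-\frac{\langle\xi,1\rangle}{4\pi}+O\big(t^{1/2}\log^{3/2}(1/t)\big).
\]
\end{theorem}

\begin{proof}
Integrate Proposition \ref{PropExp} on the diagonal against $q_t(x,x)$. This gives
\[
\Tr e^{-tH}=(1-tc_\eps)\Tr P_t-t\big\langle\xi,\,z\mapsto q_t(z,z)\big\rangle+Q_t+O(T^{1/2}L^{3/2}),
\]
where $Q_t=\frac12\int q_t(x,x)\,\bE_{(t,x,x)}[I^2]\,\mu(\drm x)$. The first two terms are equal to
\begin{equation}\label{tr1}
\frac{\mu(\CS)}{4\pi t}+\frac{\chi(\CS)}6-\frac{\mu(\CS)}{16\pi^2}\log\frac1\eps-\frac{\langle\xi,1\rangle}{4\pi}+O(TL).
\end{equation}
By the semigroup property, $Q_t=\iint k_t(z,z')\,\xi_\eps(z)\xi_\eps(z')\,\mu(\drm z)\mu(\drm z')$, with
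\[
k_t=\int_0^t(t-s)\,q_s\,q_{t-s}\,\drm s=t\int_0^{t/2}q_s\,q_{t-s}\,\drm s,
\]
the products being pointwise. Hence $\|k_t\|_{L^2(\CS^2)}\le C\int_0^ts^{-1/2}\drm s\le C\sqrt t$. So $Q_t-\IE Q_t$ lies in the second chaos and has variance at most $Ct$. Eventually it is $O(\sqrt T\,L)$ at all grid times $t\ge T/2$.

For $s_1,s_2,s_3\in(0,t]$, the estimates \eqref{q1} and \eqref{q2} give
\[
\int_\CS(q_{s_1}q_{s_2}q_{s_3})(z,z')\,\mu(\drm z')=\frac{1+O(t)}{16\pi^2(s_1s_2+s_2s_3+s_3s_1)}.
\]
Applying this to the times $2\eps$, $s$ and $t-s$, we find
\begin{equation}\label{tr2}
\IE Q_t=\frac{\mu(\CS)(1+O(t))}{16\pi^2}\int_0^{t/2}\frac{t\,\drm s}{s(t-s)+2\eps t}=\frac{\mu(\CS)}{16\pi^2}\log\frac t{2\eps}+O(TL).
\end{equation}
In the sum of \eqref{tr1} and \eqref{tr2} the terms $\log\eps$ cancel, which proves the result at grid times. By \eqref{net}, $Q_t$ varies by $O(\eps/T)$ between consecutive grid times, so the result holds for all $t$.
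\end{proof}

For the Weyl law we compare the eigenvalues one by one, through a bound of Birman--Schwinger type and a matrix concentration inequality. Random potentials are combined with spectral cluster estimates in a related way in \cite{CMS}.

\begin{theorem}\label{ThmWeyl}
Almost surely, $|\lambda_n-\nu_n|\le Cn^{1/4}\sqrt{\log n}$ for all large $n$. Consequently
\[
\#\{n:\lambda_n\le a\}=\frac{\mu(\CS)}{4\pi}\,a+O(\sqrt a)\qquad(a\to\infty).
\]
On the round sphere, the remainder is almost surely not $o(\sqrt a)$.
\end{theorem}

\begin{proof}
In this proof $\eps$ is a power of $2$ comparable to $n^{-300}$. Let $h=Mn^{1/4}\sqrt{\log n}$, where $M$ is a large constant. Let $\Pi$ be the spectral projector of $-\Delta$ on $[0,\eps^{-3}]$, which has rank at most $C\eps^{-3}$. Set
\[
D=|\Delta+\nu_n|+h,\qquad W=\Pi D^{-1/2}.
\]
H\"ormander's local Weyl law \cite{Hor} gives $\sum_{j\le\sqrt{\nu_k}<j+1}e_k(x)^2\le C(1+j)$. When $|j-\sqrt{\nu_n}|\ge2$, the indices $k$ in this sum satisfy $|\nu_k-\nu_n|\ge c(1+j)|j-\sqrt{\nu_n}|$. Therefore
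\[
W^2(x,x)=\sum_{\nu_k\le\eps^{-3}}\frac{e_k(x)^2}{|\nu_k-\nu_n|+h}\le C\Big(\frac{\sqrt n}h+\log n\Big).
\]
The operator $W\xi_\eps W=\sum_j\gamma_jM_j$ is a Gaussian series of symmetric matrices, with $M_j=e^{-\eps\nu_j}We_jW$. For $\|f\|_2=1$ and $n$ large, Parseval's identity gives
\[
\sum_j\|M_jf\|_2^2\le\int_\CS(Wf)(x)^2\,W^2(x,x)\,\mu(\drm x)\le\frac Ch\Big(\frac{\sqrt n}h+\log n\Big)\le\frac C{M^2\log n}.
\]
For such a series in dimension $N$, one has $\IP(\|\sum\gamma_jM_j\|\ge u)\le2Ne^{-u^2/2\sigma^2}$, where $\sigma^2=\|\sum M_j^2\|$ \cite[Theorem 4.1]{Tro}. So if $M$ is large enough, almost surely $\|W\xi_\eps W\|\le\frac14$ for all large $n$.

Removing the two projectors changes this operator by at most $C\|\xi_\eps\|_\infty\eps^{3/2}$, which tends to $0$. Hence $\|D^{-1/2}\xi_\eps D^{-1/2}\|\le\frac12$ for large $n$, that is,
\[
-\Delta-\tfrac12D\le-\Delta+\xi_\eps\le-\Delta+\tfrac12D.
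\]
The two outer operators are increasing functions of $-\Delta$, and their eigenvalues of index $n$ are $\nu_n\mp h/2$. By the min-max principle, the eigenvalue $\lambda_n^\eps$ of $H_\eps$ satisfies $|\lambda_n^\eps-\nu_n|\le h/2+c_\eps\le h$.

Proposition \ref{PropRes} gives $|(\lambda_n+m)^{-1}-(\lambda_n^\eps+m)^{-1}|\le C_\xi n^{-3}$. As $\lambda_n^\eps\asymp n$, we get $\lambda_n-\lambda_n^\eps\to0$, and the first claim follows.

The Weyl law now follows from the one for $-\Delta$, whose remainder is $O(\sqrt a)$ \cite{Hor}. On the sphere, $l(l+1)$ is an eigenvalue of $-\Delta$ of multiplicity $2l+1$. So $H$ has at least $2l+1$ eigenvalues in an interval of length $o(l)$ around it, which rules out a remainder $o(\sqrt a)$.
\end{proof}

Since $n^{1/4}\sqrt{\log n}=o(\sqrt n)$, the remainder for $H$ is $o(\sqrt a)$ whenever it is so for $-\Delta$. This is the case when the closed geodesics have measure zero \cite{DG}. We do not claim that the bound on $|\lambda_n-\nu_n|$ itself is optimal.

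\appendix
\section{Renormalization with a rate}\label{App}

We prove \eqref{renorm}. Its first two terms are $O(\eps^{1/32})$, because $\xi\in C^{-17/16}$. For the third term we treat separately the mean and the fluctuation of $|\nabla Y_\eps|^2$. The covariance of $\nabla Y_\eps(z)$ and $\nabla Y_{\eps'}(z')$ is $\Gamma_{\eps+\eps'}(z,z')$, where
\[
\Gamma_a(z,z')=\int_0^\infty se^{-s}\,\nabla_z\nabla_{z'}q_{s+a}(z,z')\,\drm s.
\]

\emph{The mean.} On the diagonal, the trace of $\nabla_z\nabla_{z'}q_s$ is $k_s(z)=(\frac12\Delta-\partial_s)[q_s(z,z)]$, as the eigenfunction expansion shows. Hence $\partial_sk_s=-\frac1{2\pi s^3}+O(1)$, uniformly in $s>0$ and $z$. It follows that
\[
\partial_\eps\,\IE|\nabla Y_\eps|^2=-\frac1\pi\int_0^\infty\frac{se^{-s}}{(s+2\eps)^3}\,\drm s+O(1)=-\frac1{4\pi\eps}+O\big(\log(2/\eps)\big).
\]
Since $\partial_\eps c_\eps=-\frac1{4\pi\eps}$, the function $\IE|\nabla Y_\eps|^2-c_\eps$ converges uniformly, at the rate $\eps\log(2/\eps)$.

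\emph{The fluctuation.} Let $\delta=1/32$ and $d=d(z,z')$. By \eqref{q5},
\[
|\Gamma_a|\le Cd^{-\delta},\qquad|\partial_a\Gamma_a|\le C(a+d^2)^{-1}\le Ca^{\delta-1}d^{-2\delta}.
\]
Let $F_\eps$ be the centered part of $|\nabla Y_\eps|^2-|\nabla Y_{\eps/2}|^2$. By Wick's formula, its covariance is
\[
2\big(|\Gamma_{2\eps}|^2-2|\Gamma_{3\eps/2}|^2+|\Gamma_\eps|^2\big)=O(\eps^\delta d^{-3\delta}).
\]
Thus $\IE[(P_sF_\eps)(x)^2]\le C\eps^\delta s^{-3\delta/2}$ for $s\le1$. Gaussian hypercontractivity and the heat semigroup description of Besov norms give, for $p=32$,
\[
\IE\|F_\eps\|_{\CB_p^{-2\delta}}^p\le C\int_0^1s^{\delta p}\,\IE\|P_sF_\eps\|_p^p\,\frac{\drm s}s\le C\eps^{\delta p/2}.
\]
Since $\CB_{32}^{-1/16}\subset C^{-1/8}$, we obtain $\IE\|F_\eps\|_{C^{-1/8}}\le C\eps^{1/64}$. So the sum of $\eps^{-\kappa}\|F_\eps\|_{C^{-1/8}}$ over $\eps=2^{-j}$ is almost surely finite. Telescoping gives \eqref{renorm}.\qed

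\end{document}
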